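\documentclass[doublecol]{epl2}
\usepackage{bm,amssymb,amsfonts,amsmath}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bm r}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bz}{{\bm 0}}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title{Universal quantum magnetism with ultracold bosons in a shaken triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Universal quantum magnetism with ultracold bosons}
\institute{}

\abstract{We show that spinless bosons in a shaken homogeneous triangular lattice can simulate every translation-invariant, finite-range spin-$S$ model that conserves the total $S^z$. The spin is stored in the occupation numbers, with at least two particles per site. Tunneling and interaction stay constant, and the only control is the periodic orbit of the lattice. Within the single-band description, local observables are reproduced to any accuracy by an orbit that does not depend on the system size. The models reached include an exactly solvable gapped $\mathbb{Z}_2$ spin liquid at half-odd-integer filling that preserves all lattice translations.}

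\begin{document}
\maketitle

\section{Introduction}

Many interesting states of quantum magnets require couplings that are hard to find in a solid. A prominent example is the gapped spin liquid (SL), which has topological order but breaks neither translational nor spin-rotational symmetry. Eckardt \emph{et al.}~\cite{Eckardt10} proposed to approach it with spinless bosons in a triangular optical lattice that moves rapidly along an ellipse. The motion reverses the sign of the tunneling. For strong repulsion, two occupations $g$ and $g+1$ then form a spin 1/2 governed by the antiferromagnetic $XY$-model, for which SL phases had been suggested numerically~\cite{Schmied08}. The scheme has been realized for weak interaction~\cite{Struck11}, and the frustrated Mott transition has been observed by a different route~\cite{Hasan25}. Other drives give complex tunneling, occupation-dependent tunneling or nearest-neighbor interactions~\cite{Review,Resonant,Zhao19}. Each of these schemes provides a particular family of models with a few parameters.

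The general universality results known to us use more control than a uniform force. The closest one, by Hu \emph{et al.}~\cite{Hu25}, concerns bosons or fermions in a finite superlattice whose tunneling and on-site energies are controlled in an even-odd pattern. Other recent work treats fermions with controlled tunneling and interaction~\cite{Calliari26}, or Floquet simulation with a range of frequencies that grows with the system size~\cite{Onorati26}. In a strictly homogeneous system there are known obstructions. Translation-invariant nearest-neighbor spin couplings are not universal on a periodic lattice~\cite{Kraus07}, and local number-conserving controls are restricted unless ancillas are supplied~\cite{Marvian22}.

In this letter we show that the Hamiltonian of Ref.~\cite{Eckardt10} is nevertheless universal, once the ellipse is replaced by a general closed orbit. It simulates every homogeneous finite-range spin model with conserved $S^z$, without superlattice, site addressing or tunable interaction. Three difficulties have to be overcome. First, the Hubbard interaction makes infinitely many tunneling processes resonant at the same frequency. Second, no site is distinguished. Third, the tunneling of bosons is unbounded, so that the usual error estimates do not hold uniformly in the system size.

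We begin by stating the result and applying it to a solvable SL. The three sections that follow treat the three difficulties in turn and together form the proof. We close with the limitations of the scheme.

\section{Spin models in a shaken triangular lattice}

Consider an $L\times L$ triangular lattice with periodic boundary conditions and primitive vectors $\ba_1$, $\ba_2$. It is moved along an orbit $\bx(t)$. After the gauge transformation of Ref.~\cite{Eckardt10}, the single-band Hamiltonian in the lattice frame reads ($\hbar=1$)
\be\label{eq:H}
H(t)=J\sum_{\ba}\re^{\ri\bt(t)\cdot\ba}E_\ba+UV .
\ee
Here $E_\ba=\sum_\br b^\dag_{\br+\ba}b_\br$, the vector $\ba$ runs over the six nearest neighbors, and $V=\frac12\sum_\br n_\br(n_\br-1)$. The constants $J\ne0$ and $U>0$ are arbitrary. The only control is $\bt=m\dot\bx$, with $m$ the boson mass.

A spin $S\ge1/2$ is stored in the \emph{window} of occupations $g\le n_\br\le g+2S$, with $S^z_\br=n_\br-g-S$. Let $\cW$ be the space of states with all occupations in the window. A \emph{target} is an operator $h=\sum_\br h_\br$ on $\cW$, where the $h_\br$ are the translates of one Hermitian operator that acts on finitely many sites and conserves the particle number.

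\medskip\noindent\textbf{Theorem.} \emph{Let $g\ge2$ and let $h$ be a target. Given $\tau>0$, $\epsilon>0$ and a finite set of sites $\Omega$, there are a smooth closed orbit $\bx(t)$ of some period $T$ and an integer $\nu$ such that
\be\label{eq:main}
\big|\la O\ra_{jT}-\la\psi|\re^{\ri j\tau h/\nu}O\,\re^{-\ri j\tau h/\nu}|\psi\ra\big|\le\epsilon\|O\|
\ee
for $j=0,\dots,\nu$. Here $\la O\ra_t$ is the expectation value under $H(t)$, starting from $\psi$. The same orbit works for all normalized $\psi\in\cW$, all bounded operators $O$ on $\Omega$, and all $L\ge L_0(h,\Omega)$.}\medskip

No cutoff on the occupations is imposed in $H(t)$. For $S=1/2$ the $XY$-model of Ref.~\cite{Eckardt10} is one possible target. So are Heisenberg models with further-neighbor exchange, ring exchange or scalar chirality, at any value of $U/J$.

\section{A gapped spin liquid at half-odd-integer filling}

Since all targets are allowed, we can choose one whose ground state is known exactly. We start from the odd version~\cite{Moessner01} of Kitaev's toric code~\cite{Kitaev03}. Commuting models with a conserved charge have been obtained from such codes before~\cite{Charge}. Here we need one with a single bosonic mode per unit cell.

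Place auxiliary bits $j_i(\br)\in\{0,1\}$ on the links from $\br$ to $\br+\ba_i$, $i=1,2$, which form a square lattice. Write $\sigma_\br=(j_1(\br),j_2(\br))$ and $\nabla_if(\br)=f(\br)-f(\br-\ba_i)$. A link configuration is called odd if the four bits meeting at each site have an odd sum. With
\be
\alpha=3j_1+2j_2+2j_1j_2,\quad \beta=3j_2+2j_1+2j_1j_2,
\ee
we encode it in the occupations
\be\label{eq:code}
n_\br=\bar n+\tfrac12\big[\nabla_1\alpha(\br)+15\,\nabla_2\beta(\br)\big],
\ee
where $\bar n=g+S$ and $S=111/2$. The bracket is odd exactly when the link sum at $\br$ is odd. In that case $n_\br$ is an integer in the window.

The single number $n_\br$ determines $\sigma_\br$. Indeed, every odd integer between $-111$ and $111$ has a unique form $p+15q$ with $|p|,|q|\le7$, and exactly one of $p,q$ is odd. Now $\alpha$ takes the values $0,2,3,7$ on the four states $\sigma$. Its odd differences $\pm1,\pm3,\pm5,\pm7$ each arise from exactly one ordered pair of states, and the same holds for $\beta$. The odd digit therefore fixes $\sigma_\br$. We use this rule to read off a link configuration from every Fock state in $\cW$.

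Let $C_\br$ project on the Fock states that satisfy Eq.~(\ref{eq:code}) at $\br$. The states with all $C_\br=1$ correspond one-to-one to the odd link configurations. Flipping the four links of the plaquette with corner $\br$ preserves all parities. It changes the right-hand side of Eq.~(\ref{eq:code}) only on the six sites
\be
\Sigma_\br=\br+\{\bz,\ba_1,\ba_2,2\ba_1,\ba_1+\ba_2,2\ba_2\}.
\ee
Let $B_\br$ make this change of the occupations if $C_\bx=1$ for all $\bx\in\Sigma_\br$, and vanish otherwise. It conserves the particle number, since the change is a sum of lattice gradients.

The new occupations decode to the flipped links. Hence $B_\br$ is Hermitian, commutes with every $C_\bx$, and squares to $\prod_{\bx\in\Sigma_\br}C_\bx$. Two operators $B_\br$, $B_{\br'}$ commute as well. In either order they flip both plaquettes if $C=1$ on $\Sigma_\br\cup\Sigma_{\br'}$, and give zero otherwise. Thus
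\be\label{eq:SL}
h_\text{SL}=\sum_\br\Big[(1-C_\br)+\Big(1-\frac{B_\br^2+B_\br}{2}\Big)\Big]
\ee
is a target made of commuting projectors, and its gap is at least 1.

Its zero-energy states are the encoded ground states of the odd toric code. For even $L$ this code turns into the usual one when the links of a dimer covering are flipped. So there are four ground states, all at the half-odd-integer filling $\bar n$.

Encoding and decoding are both local. A local boson operator, projected on the states with all $C_\br=1$, is therefore a local operator on the links. As in the toric code, it acts as a multiple of the identity on the ground space, and connected correlations vanish beyond a fixed distance. Since the ground space is translation invariant, so are all local expectation values. Thus $h_\text{SL}$ describes a gapped $\mathbb{Z}_2$ SL that preserves translations and rotations about $S^z$. By the theorem, its dynamics can be produced by shaking alone. We have not tried to minimize $S$ or to retain the point-group symmetry.

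\section{Resolving individual tunneling processes}

We now turn to the proof. Define
\be
e_\ba(k,l)=\sum_\br|k-1,l+1\ra\la k,l|_{\br,\br+\ba},
\ee
which moves a particle from a site with $k$ particles to a neighbor with $l$. It changes $V$ by $l-k+1$. A resonant drive~\cite{Resonant} can therefore select the difference $\delta=l-k$, but not $k$ itself. It gives access to
\be\label{eq:Edelta}
E_\ba^\delta=\sum_{k}c_k\,e_\ba(k,k+\delta),\quad c_k=\sqrt{k(k+\delta+1)} .
\ee
Let $\fg$ be the complex Lie algebra generated by the $E_\ba^\delta$. It is closed under adjoints, because $(E_\ba^\delta)^\dag=E_{-\ba}^{-\delta-2}$. All elements constructed below are finite combinations of nested commutators with coefficients independent of $L$.

Let $\cH_K$ be the space of states with all $n_\br\le K$. We call an operator $x$ \emph{available on} $\cH_K$ if some $X\in\fg$ satisfies $X=x$ and $X^\dag=x^\dag$ on $\cH_K$. Suppose that $x$, $x'$ and their adjoints change occupations by at most one. If both are available on $\cH_{K+1}$, then $[x',x]$ is available on $\cH_K$. If $x'$ is diagonal, it suffices for this that $x$ be available on $\cH_K$.

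We will also use the diagonal operators $D_\ba(k,l)=\sum_\br|k,l\ra\la k,l|_{\br,\br+\ba}$. For $1\le k<l$,
\be\label{eq:Delta}
[e_\ba(k,l)^\dag,e_\ba(k,l)]=D_\ba(k,l)-D_\ba(k-1,l+1).
\ee
Adjacent bonds do not contribute here, because their common site would need an occupation in both $\{k-1,k\}$ and $\{l,l+1\}$.

\medskip\noindent\textbf{Lemma 1.} \emph{For $1\le k\le l$, the operator $e_\ba(k,l)$ is available on every $\cH_K$.}\medskip

\noindent\emph{Proof.} We drop the index $\ba$. Let $\mathsf S(\delta,K)$ be the statement that all $e(k,l)$ with $l-k\ge\delta$ are available on $\cH_K$. For $l>K$ both $e(k,l)$ and its adjoint vanish on $\cH_K$, so only finitely many operators are at issue.

(i) \emph{$\mathsf S(\delta,K)$ holds if $2\delta>K+1$.} Call the bond $(\br,\br+\ba)$ active if $n_{\br+\ba}-n_\br$ equals $\delta$ or $\delta+2$. In $\cH_{K+1}$ two active bonds cannot share a site, since this would require $n_{\br+2\ba}-n_\br\ge2\delta$.

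Start from a Fock state in $\cH_K$. The operators $E^\delta$ and $E^{\delta\dag}$ switch an active bond between $(k,k+\delta)$ and $(k-1,k+\delta+1)$. The state stays in $\cH_{K+1}$ and the bond stays active, so no overlapping bond can become active. On the invariant subspace generated in this way, the active bonds are independent two-level systems, and $E^\delta$ is the sum of their raising operators weighted by $c_k$.

Commuting with $[E^\delta,E^{\delta\dag}]$ multiplies each raising operator by $2c_k^2$. These numbers are distinct for different $k\ge1$. Polynomial interpolation thus isolates each $e(k,k+\delta)$. The same argument applies to all larger differences.

(ii) \emph{For $\delta\ge0$, $\mathsf S(\delta+2,K+2)$ implies $\mathsf S(\delta,K)$.} By Eq.~(\ref{eq:Delta}) and a telescoping sum, $D(i,j)-D(0,i+j)$ is available on $\cH_{K+1}$ whenever $j-i\ge\delta+2$.

We resolve $E^\delta$ by descending induction on $k$. Suppose the terms with larger $k$ have been resolved and subtracted, so that
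\be
Y_k=\sum_{k'=1}^kc_{k'}\,e(k',k'+\delta)
\ee
is available on $\cH_K$. For $k=1$ we are done. For $k\ge2$ put $l=k+\delta$ and use the available operator
\be
F=\sum_{i=1}^{k-1}\big[D(i,l+1)-D(0,i+l+1)\big].
\ee
It counts only bonds whose second occupation exceeds $l$.

Consider a hop $(k',l')\to(k'-1,l'+1)$ of $Y_k$ on the bond $(\br,\br+\ba)$. It can change $F$ through three bonds.
\begin{itemize}
\item The bond $(\br-\ba,\br)$ does not contribute, since $n_\br\le k\le l$.
\item The bond $(\br,\br+\ba)$ contributes $+1$ if $k'=k$, and $0$ otherwise.
\item On $(\br+\ba,\br+2\ba)$ the first occupation rises from $l'\ge1$ to $l'+1$. This contributes $-1$ or $0$, and it contributes $0$ if $k'=k$.
\end{itemize}
So $F$ changes by $+1$ for $k'=k$, and by $0$ or $-1$ for all other hops. Therefore
\be
\tfrac12\big([F,[F,Y_k]]+[F,Y_k]\big)=c_k\,e(k,l),
\ee
and $e(k,l)$ is available on $\cH_K$. The difference $\delta+1$ is treated in the same way.

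Finally, (i) gives $\mathsf S(2n,K+2n)$ as soon as $2n>K+1$. Applying (ii) $n$ times gives $\mathsf S(0,K)$.~$\square$

\section{An empty site as a pointer}

The next step is to address the neighborhood of a site. We do so by emptying the site virtually and conditioning all further processes on the vacancy. Defects have been used as pointers in globally controlled lattices in Ref.~\cite{Vollbrecht04}, and the way control spreads from the pointer follows the idea of Ref.~\cite{Burgarth09}. The states outside $\cW$ play the part of the ancillas of Ref.~\cite{Marvian22}.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $g\ge2$. For every target $h$ there is a Hermitian $X\in\fg$ with $X\psi=h\psi$ for all $\psi\in\cW$ and all sufficiently large $L$.}\medskip

\noindent\emph{Proof.} Put $M=2(g+2S)$ and work on $\cH_M$. We use the operators $e_\ba(k,l)$ with $k\le l<M$, the differences (\ref{eq:Delta}), and $E_\ba^{-1}$, which exchanges the occupations $k$ and $k-1$. All of them and their adjoints preserve $\cH_M$. By Lemma~1 they may be treated there as elements of $\fg$.

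Let $\cB\supset\cW$ be spanned by the Fock states with all occupations in $[2,M]$. Let $\cP$ be spanned by those with exactly one empty site, the pointer, and all other occupations in $[2,M]$. Neither space contains a singly occupied site.

(i) \emph{Creating the pointer.} For $k\le l$ in the window, set
\be
u_i=\sum_\br|k-i,l+i\ra\la k,l|_{\br,\br+\ba}.
\ee
Then $u_1=e_\ba(k,l)$, and $[e_\ba(k-i,l+i),u_i]=u_{i+1}$ for $1\le i<k$. Adjacent bonds again do not contribute: in either order of the factors, the occupation left on the common site differs from the one required next. So $u=u_k$ is available. It empties a site into its neighbor. It maps $\cW$ to $\cP$, while $u^\dag$ maps $\cP$ to $\cB$ and annihilates $\cB$.

(ii) \emph{Operating next to the pointer.} Let $z$ be a number-conserving operator on finitely many sites $\bx\neq\bz$ with occupations in $[2,M]$. Write $\hat z$ for the operator on $\cP$ that applies $z$ with the origin placed at the pointer. Call $z$ \emph{elementary} if some $A\in\fg$ and its adjoint annihilate $\cB$ and act on $\cP$ as $\hat z$ and $\hat z^\dag$. Let $\cA$ be the associative algebra generated by the identity and the elementary operators. It is closed under adjoints. We claim that it contains every $z$.

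Denote by $P_l(\bx)$ the projector on $n_\bx=l$. For $3\le l\le M$, the difference $D_\ba(0,l)-D_\ba(1,l-1)$ vanishes on $\cB$ and shows that $P_l(\ba)$ is elementary. By completeness, $P_2(\ba)\in\cA$ as well.

Now let $\mathcal T$ be $E_\bb^{-1}$, or an $e_\bb(k,l)$ with $3\le k\le l<M$, or the adjoint of one of these. It preserves $\cB$ and $\cP$. It never acts on the pointer, because $E_\bb^{-1}$ could do so only next to a singly occupied site. Hence, if $z$ is elementary, so is $[\mathcal T,z]$, where the bonds at the origin are omitted from $\mathcal T$. By the product rule, $[\mathcal T,\cA]\subset\cA$.

Suppose that all $P_k(\bx)$ lie in $\cA$, and let $\by\ne\bz$ be a neighbor of $\bx$. Every hop $w=|k-1,l+1\ra\la k,l|_{\bx,\by}$ within $[2,M]$ occurs in one of the operators $\mathcal T$. For that operator,
\be
P_{k-1}(\bx)\,[\mathcal T,P_k(\bx)]\,P_k(\bx)
\ee
is a nonzero multiple of $w$, so $w\in\cA$. The products $w^\dag w$ and $ww^\dag$ give all $P_k(\bx)P_l(\by)$ except for $k=l=2$ and $k=l=M$. These two follow by subtraction from $P_2(\bx)$ and $P_M(\bx)$. Hence all $P_l(\by)$ lie in $\cA$.

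The lattice without the origin is connected, so $\cA$ contains all projectors and all hops $w$. On a finite connected set, any two configurations with the same particle number are linked by such hops. (To pass a particle through a full site, first move one particle on from that site.) Products of hops and projectors thus give every number-conserving matrix unit, which proves the claim.

(iii) \emph{Removing the pointer.} Let $z=z_n\cdots z_1$ be a product of elementary operators, realized by $A_1,\dots,A_n$, and put
\be
Z=\big[u^\dag,[A_n,[\dots,[A_1,u]\dots]]\big].
\ee
Expand the commutators and apply them to $\psi\in\cW$. Since $u^\dag$ and all $A_i$, $A_i^\dag$ annihilate $\cB$, one term survives in $Z\psi$ and one in $Z^\dag\psi$:
\be
Z\psi=u^\dag\hat z\,u\,\psi,\qquad Z^\dag\psi=u^\dag\hat z^\dag u\,\psi .
\ee
By linearity, such a $Z\in\fg$ exists for every $z\in\cA$.

Choose a bond that is disjoint from the support of $h_\bz$, and a pair of window occupations on it. Place the pointer on the site with the smaller occupation (on either one in case of a tie). Take $z=h_\bz$, seen from that site and extended by zero outside the window. Then $u^\dag\hat zu$ acts on $\cW$ as the sum of all translates of $h_\bz$ times the projector on the chosen pair. Summing over all pairs removes the projector. The Hermitian part of the sum of the $Z$ is the required $X$.~$\square$

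\medskip
Some condition on $g$ is needed. For $g=0$ the window contains the one-particle states. On these, the only nonzero generators are the $E_\ba^{-1}$, and they commute. Longer-range tunneling is then outside $\fg$, and Lemma~2 fails.

\section{Construction of the lattice orbit}

It remains to turn $X$ into an orbit, with errors that do not grow with $L$. Below, $C$ denotes constants that are independent of $L$, of $\psi$ and of the parameters being varied.

Consider a homogeneous Hamiltonian $\sum_bH_b(t)$, where $H_b$ moves one particle across the bond $b$. Assume that its matrix elements depend only on the two occupations and are bounded by $\gamma(t)\sqrt{k(l+1)}$. Put $\Gamma=1+\int\gamma\,\rd t$. In the interaction picture with respect to $UV$, Eq.~(\ref{eq:H}) is of this type. The following crude light cone suffices for us. Its proof uses ideas from Refs.~\cite{Schuch11,Kuwahara24}, where sharper bounds can be found.

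\medskip\noindent\textbf{Lemma 3.} \emph{Let the initial state lie in $\cW$. (a) At all times, $\la n_\bx^p\ra\le C_p\Gamma^{2p}$. (b) Up to an error $\epsilon\|O\|$, the value $\la O\ra$ is determined by the initial reduced state on a disk of radius $R=C_\epsilon\Gamma^8$ around $\Omega$, in the same way on every lattice containing the disk.}\medskip

\noindent\emph{Proof.} (a) Let $\mathcal N=1+\sum_\by w_\by n_\by$ with $w_\by=\re^{-|\by-\bx|/\Gamma}$. A hop between $\by$ and $\by'$ changes $\mathcal N^p$ by at most $C_p\mathcal N^{p-1}w_\by/\Gamma$. Its amplitude is at most $\gamma(n_\by+n_{\by'})$. Write $\rd\la\mathcal N^p\ra/\rd t$ in the Fock basis and use $2|\psi_c\psi_{c'}|\le|\psi_c|^2+|\psi_{c'}|^2$. This gives
\be
\big|\rd\la\mathcal N^p\ra/\rd t\big|\le C_p(\gamma/\Gamma)\la\mathcal N^p\ra .
\ee
Initially $\mathcal N\le C\Gamma^2$, and (a) follows by integration.

(b) Let $H_b^\Lambda$ keep only the matrix elements with both occupations at most $\Lambda$ before and after the hop. Then $\|H_b^\Lambda\|\le2\gamma\Lambda$. The omitted elements require $n_\by+n_{\by'}>\Lambda$, so (a) with $p=10$ yields
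\be\label{eq:tail}
\|(H_b-H_b^\Lambda)\psi(t)\|\le C\gamma\,\Gamma^{10}\Lambda^{-4}.
\ee
Let $O_j$ be $O$ evolved, over any part of the time interval, with those $H_b^\Lambda$ that lie in the disk of radius $j$. The Lieb-Robinson bound for bounded time-dependent interactions~\cite{NSY19} gives
\be
\|O_{j+1}-O_j\|\le C\|O\|\,\re^{-j}\quad\text{for } j\ge R=C\Lambda\Gamma .
\ee
Under the truncated dynamics, $O$ thus becomes $O_R$ plus an exponentially decaying tail. By Duhamel's formula, the true and the truncated value of $\la O\ra$ differ by the time integral of the expectation value of the commutator of this operator with $\sum_b(H_b-H_b^\Lambda)$. Eq.~(\ref{eq:tail}) bounds the difference by
\be
C\|O\|\,R^2\,\Gamma^{11}\Lambda^{-4}\le C\|O\|\,\Gamma^{13}\Lambda^{-2}.
\ee
Choosing $\Lambda=C_\epsilon\Gamma^7$ gives $|\la O\ra-\la\psi|O_R|\psi\ra|\le\epsilon\|O\|$.~$\square$

\medskip
Statement (b) also holds for the evolution under $h$ up to time $\tau$, by the ordinary Lieb-Robinson bound. Consequently, \emph{two such evolutions need only be compared on lattices with $L\le L_*=C_\epsilon\Gamma^8$}. A state on a larger lattice can be replaced by its reduced state on the disk, completed by $n_\br=g$ on a lattice of size $L_*$. We use this reduction in each of the following three steps.

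\emph{Step 1: from $X$ to a sequence of pulses.} A pulse is a unitary $\re^{-\ri pG}$ with $p$ real and $G=\re^{\ri\phi}E_\ba^\delta+\text{h.c.}$ The operator $-\ri X$ of Lemma~2 is a real combination of nested commutators of the $-\ri G$. Let $\kappa$ be the largest number of factors in them. For every $Q$ there is a finite product
\be\label{eq:W}
W(s)=\prod_j\re^{-\ri p_j(s)G_j}=\re^{-\ri s^\kappa X}+\mathcal O(s^Q),
\ee
where the $p_j$ are real polynomials with $p_j(0)=0$, and the equality holds for formal power series.

This is the standard construction of commutator formulas (cf.\ Ref.~\cite{ChildsWiebe}). Let $Y$ be a nested commutator of $i\le q$ generators. The corresponding iterated group commutator, with arguments $s,\dots,s,cs^{q-i+1}$, equals $1+cs^qY+\mathcal O(s^{q+1})$. By the Baker-Campbell-Hausdorff formula, the leading discrepancy in Eq.~(\ref{eq:W}), say of order $s^q$, is always a real combination of such $Y$. It can therefore be cancelled, one order after the other.

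We now estimate the remainder, following Ref.~\cite{Childs21}. Let $W_j$ be the product of the factors to the left of the $j$th. Then
\be
\mathcal G(s)\equiv\ri(\partial_sW)W^\dag=\sum_jp_j'(s)\,W_jG_jW_j^\dag .
\ee
Expand each conjugation to order $Q$ by Taylor's formula with integral remainder, starting with the innermost. By Eq.~(\ref{eq:W}), the terms of order below $s^{Q-1}$ add up to $\kappa s^{\kappa-1}X$. The rest is a finite sum of terms $\tilde WY\tilde W^\dag$, or integrals of such terms, with prefactors $\mathcal O(s^{Q-1})$. Here $Y$ is a nested commutator of boundedly many generators, and $\tilde W$ is a product of boundedly many pulses with bounded $p$.

Each $Y$ is a sum of $L^2$ local terms, bounded by a fixed polynomial in the occupations. Lemma~3(a) therefore gives $\|Y\tilde W^\dag\varphi\|\le CL^2$ for normalized $\varphi\in\cW$. We apply this to $\varphi(s)=\re^{-\ri s^\kappa h}\psi$, for which $X\varphi=h\varphi$, so that
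\be
\partial_s(W^\dag\varphi)=\ri W^\dag\big(\mathcal G-\kappa s^{\kappa-1}X\big)\varphi .
\ee
Integration yields, for $s\le1$,
\be\label{eq:block}
\big\|\big(W(s)-\re^{-\ri s^\kappa h}\big)\psi\big\|\le C_Q\,s^QL^2 .
\ee

Choose $s=(\tau/\nu)^{1/\kappa}$ and repeat $W(s)$ up to $\nu$ times. The target state stays in $\cW$, so the errors (\ref{eq:block}) add. The whole sequence has $\Gamma\le C_Qs^{-\kappa}$, whence $L_*^2\le Cs^{-16\kappa}$. For $L\le L_*$ the total error is thus at most $Cs^{Q-17\kappa}$. We take $Q=17\kappa+1$ and fix $\nu$ so large that the error is as small as required, for all $L$.

\emph{Step 2: from pulses to resonant tunneling.} We replace each pulse by the evolution under
\be\label{eq:res}
H'(t)=\eta J\big(\re^{\ri\chi(t)}E_\ba+\text{h.c.}\big)+UV,
\ee
with $\chi(t)=\phi-(\delta+1)Ut$. It acts for a time $T_0=2\pi N/U$, with integer $N$ and $\eta=p/(JT_0)$. In the interaction picture, $E_\ba^{\delta'}$ carries the phase $\re^{\ri\phi+\ri(\delta'-\delta)Ut}$, and $\re^{-\ri UVT_0}=1$. On a fixed lattice the accessible Hilbert space is finite-dimensional. There, time averaging shows that the evolution converges to $\re^{-\ri pG}$ as $N\to\infty$.

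The value of $\Gamma$, and hence $L_*$, does not depend on $N$. So one large $N$, with $|\eta|\le1$ for all pulses, serves for all $L$.

\emph{Step 3: from resonant tunneling to shaking.} Let $\bb$ be a nearest-neighbor vector at $60^\circ$ to $\ba$. We let $\bt$ cycle rapidly through the four values defined by
\be
\bt\cdot\ba=\chi(t)\pm\arccos\eta,\qquad\bt\cdot\bb\in\{0,\pi\},
\ee
spending equal times at each and holding $\chi$ fixed during a cycle. The average of $\re^{\ri\bt\cdot\ba}$ is $\eta\re^{\ri\chi}$. The averages for $\bb$ and $\bb-\ba$ vanish. On a fixed lattice, the evolution under Eq.~(\ref{eq:H}) thus converges to that under Eq.~(\ref{eq:res}) as the cycling becomes fast. Now $\Gamma$ is fixed by $|J|$ and the total duration. So again one cycling rate serves for all $L$.

One block $W(s)$ defines one period $T$. Adding reciprocal lattice vectors to $\bt$ does not change $H(t)$. By doing so during suitable subintervals we arrange that $\int_0^T\bt\,\rd t=0$, so that the orbit closes. Keeping this condition, we smooth the jumps of $\bt$ and set $\bt=\bz$ at the ends of the period. This alters $H(t)$ only for an arbitrarily short time and leaves $\Gamma$ unchanged. At the times $jT$ the lattice is then at rest at its initial position. Adding the errors of the three steps gives Eq.~(\ref{eq:main}) and proves the theorem.

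\section{Conclusion and Outlook}

We have shown that a homogeneous periodic force turns the triangular-lattice Bose-Hubbard model into a simulator for all translation-invariant finite-range spin models with conserved $S^z$. The proof combines (i) a separation of the degenerate tunneling resonances, (ii) a virtual vacancy that serves as a pointer, and (iii) an error estimate that is uniform in the system size. In Ref.~\cite{Eckardt10} a gapped SL at half-odd-integer filling rested on a numerical prediction for one effective model. Here one is obtained exactly, from the same driven Hamiltonian.

The result establishes what shaking can achieve in principle, and it is not yet a practical protocol. The orbits constructed here are very long, and they involve frequencies and forces that grow without bound as $\epsilon\to0$. In a real lattice these would be limited by transitions to higher bands. The theorem concerns dynamics for any prescribed finite time, and we have not addressed the preparation of ground states. Nor does it decide whether the $XY$-model itself has the SL phases suggested in Ref.~\cite{Schmied08}.

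The argument carries over to the square lattice. The case $g=1$ remains open, because a singly occupied neighbor can exchange places with the pointer. It would also be worthwhile to search for short orbits that realize particular spin-1/2 targets.

\begin{thebibliography}{99}

\bibitem{Eckardt10} A. Eckardt, P. Hauke, P. Soltan-Panahi, C. Becker, K. Sengstock and M. Lewenstein, EPL \textbf{89}, 10010 (2010).

\bibitem{Schmied08} R. Schmied, T. Roscilde, V. Murg, D. Porras and J. I. Cirac, New J. Phys. \textbf{10}, 045017 (2008).

\bibitem{Struck11} J. Struck \emph{et al.}, Science \textbf{333}, 996 (2011).

\bibitem{Hasan25} M. Hasan \emph{et al.}, arXiv:2509.20352.

\bibitem{Review} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).

\bibitem{Resonant} A. Eckardt and M. Holthaus, Phys. Rev. Lett. \textbf{101}, 245302 (2008); R. Ma \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 095301 (2011).

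\bibitem{Zhao19} H. Zhao, J. Knolle and F. Mintert, arXiv:1908.05494.

\bibitem{Hu25} H.-Y. Hu \emph{et al.}, arXiv:2508.19075.

\bibitem{Calliari26} G. Calliari \emph{et al.}, arXiv:2604.13160.

\bibitem{Onorati26} E. Onorati, H. Apel, M. M. Wolf and T. Cubitt, arXiv:2610.01878.

\bibitem{Kraus07} C. V. Kraus, M. M. Wolf and J. I. Cirac, Phys. Rev. A \textbf{75}, 022303 (2007).

\bibitem{Marvian22} I. Marvian, Nat. Phys. \textbf{18}, 283 (2022).

\bibitem{Moessner01} R. Moessner, S. L. Sondhi and E. Fradkin, Phys. Rev. B \textbf{65}, 024504 (2001).

\bibitem{Kitaev03} A. Yu. Kitaev, Ann. Phys. (N.Y.) \textbf{303}, 2 (2003).

\bibitem{Charge} M. Levin, F. J. Burnell, M. Koch-Janusz and A. Stern, Phys. Rev. B \textbf{84}, 235145 (2011); Q.-R. Wang and M. Cheng, arXiv:2103.13399.

\bibitem{Vollbrecht04} K. G. H. Vollbrecht, E. Solano and J. I. Cirac, Phys. Rev. Lett. \textbf{93}, 220502 (2004).

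\bibitem{Burgarth09} D. Burgarth, S. Bose, C. Bruder and V. Giovannetti, Phys. Rev. A \textbf{79}, 060305(R) (2009).

\bibitem{Schuch11} N. Schuch, S. K. Harrison, T. J. Osborne and J. Eisert, Phys. Rev. A \textbf{84}, 032309 (2011).

\bibitem{Kuwahara24} T. Kuwahara, T. V. Vu and K. Saito, Nat. Commun. \textbf{15}, 2520 (2024).

\bibitem{NSY19} B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).

\bibitem{ChildsWiebe} A. M. Childs and N. Wiebe, J. Math. Phys. \textbf{54}, 062202 (2013).

\bibitem{Childs21} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X \textbf{11}, 011020 (2021).

\end{thebibliography}
\end{document}
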